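\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[font=small]{caption}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^\circ}

\title{A lower bound of $0.24$ for convex universal covers of unit arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\alpha$ be the infimum of the areas of the convex plane sets that contain a congruent copy of each arc of length one.
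The best previous bounds, due to Keller, are $0.239\le\alpha\le0.24633\ldots$.
We prove that $\alpha\ge0.24$, which removes more than $13\%$ of the gap.
The bound holds even if only convex arcs have to be covered.
We first deform a three-segment arc continuously to find a copy of it in a controlled orientation.
We then construct a flat-topped variant of the broadworm whose orientation is forced as well, and estimate the area of the cover by slicing.
The proof uses no computer search, and its numerical steps can be checked with a pocket calculator.
\end{abstract}

\section{Introduction}\label{sec:intro}

Moser's worm problem \cite{moser} concerns plane sets into which every arc of length one, or \emph{worm}, can be moved rigidly.
It asks how small the area of such a set can be.
We consider convex sets and write $\alpha$ for the infimum of their areas.
The value of $\alpha$ is unknown.

\paragraph{Lower bound.}
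Lower bounds come from worms that compete for room.
Wetzel \cite{wetzel} obtained $0.2194$ from the unit segment and the broadworm of Zalgaller and Schaer \cite{zalgaller,schaer}.
Khandhawit and Sriswasdi \cite{ks} reached $0.227498$ with a segment, a triangle and a square.
Khandhawit, Pagonakis and Sriswasdi \cite{kps} reached $0.232239$ by means of an area inequality for convex sets containing a rectangle.
Mazur \cite{mazur} reported $0.23743658$ using mixed areas.
Keller \cite{keller} then proved $\alpha\ge0.239$ by subdividing the space of placements of four polygonal arcs into more than half a million boxes, with a formal verification in Lean.
More recently, Khandhawit \cite{khandhawit} determined the least hull area exactly for several triples of worms. These minima are below $0.239$.

\paragraph{Upper bound.}
Panraksa and Wichiramala \cite{pw} showed that the unit sector of angle $30\dg$ is a cover, so $\alpha\le\pi/12$.
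Deng \cite{deng} gave a triangular cover of area $0.25788\ldots$.
The smallest cover known is Keller's quadrilateral \cite{keller}, of area $0.24633\ldots$.

\medskip
We improve the lower bound and leave the upper bound as it stands (Table~\ref{tab:bounds}).
The gap shrinks by about $13.6\%$.
Keller found numerically a placement of his four arcs with hull area about $0.23944$, so the new bound is beyond the reach of that family.

\begin{table}[!htbp]
\centering\small
\begin{tabular}{lccc}
\toprule
Bounds & Lower bound & Upper bound & References\\
\midrule
Before 2026 & $0.232239$ & $0.26179\ldots$ & \cite{kps,pw}\\
Mazur, Deng & $0.23743658$ & $0.25788\ldots$ & \cite{mazur,deng}\\
Keller & $0.239$ & $0.24633\ldots$ & \cite{keller}\\
This paper & $0.24$ & unchanged & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Bounds for $\alpha$.}
\label{tab:bounds}
\end{table}

\begin{theorem}\label{thm:main}
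A convex set that covers every convex unit arc has area greater than $0.24$.
In particular,
\[
\alpha\ge0.24.
\]
\end{theorem}

The proof starts from known tools.
The segment and triangle are those of \cite{ks}, and the use of the broadworm goes back to \cite{wetzel}.
Our parallelogram bound is the rectangle inequality of \cite{kps}, in the mixed-area form used in \cite{mazur,khandhawit}.
Our three-segment arcs include Keller's splayed U.

We add two arguments.
First, we let the splay of the U vary.
In a cover of area at most $0.24$, a connectedness argument gives one U that has a leg nearly perpendicular to the unit segment.
The cover then lies in a narrow strip parallel to the base of this U.
Second, we construct a worm that is taller than the U and fits in such a strip only when it stands almost upright.
The two worms and the broadworm give three level sets of one concave chord function, whose integral then exceeds $0.24$.

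Section~\ref{sec:prelim} fixes notation and recalls two facts about convex sets.
Section~\ref{sec:lb} contains the proof, and Section~\ref{sec:num} collects the numerical values it needs.
Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Angles are given in degrees.
The \emph{direction} of a line is its angle with the $x$-axis, taken modulo $180\dg$.

\begin{definition}[Arcs and covers]
A \emph{unit arc} is a rectifiable plane curve of length one.
It is \emph{convex} if it is simple and lies on the boundary of its convex hull.
A \emph{placement} of an arc in a set $D$ is a congruent copy of the arc contained in $D$, with reflections allowed.
We say that $D$ \emph{covers} the arc if a placement exists.
\end{definition}

\begin{definition}[Width]
For a compact convex set $D$, let $w(\theta)$ be the width of the narrowest strip that contains $D$ and has its boundary lines in direction $\theta$.
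\end{definition}

Thus $w(\theta)$ is measured perpendicular to the direction $\theta$.
If $D$ contains a segment of length $\ell$ and direction $\gamma$, then
\begin{equation}\label{eq:segment}
w(\theta)\ge\ell\,|\sin(\gamma-\theta)|\qquad\text{for all }\theta.
\end{equation}

\begin{lemma}[parallelogram bound]\label{lem:par}
Suppose a compact convex set $D$ contains a parallelogram whose sides have lengths $\ell_1,\ell_2\ge0$ and directions $\theta_1,\theta_2$. Then
\[
\ell_1w(\theta_1)+\ell_2w(\theta_2)\le2\area(D).
\]
\end{lemma}

\begin{proof}
The mixed area $V$ is monotone and Minkowski additive in each argument, and $V(D,D)=\area(D)$ \cite[Chapter~5]{schneider}.
The parallelogram $\Pi$ is the Minkowski sum of two segments $\Sigma_1,\Sigma_2$, and $V(D,\Sigma_i)=\frac12\ell_iw(\theta_i)$.
Hence $\area(D)\ge V(D,\Pi)=V(D,\Sigma_1)+V(D,\Sigma_2)$.
\end{proof}

\begin{lemma}[long chords]\label{lem:chord}
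If $w(\theta)\ge b$ for all $\theta$, then $D$ contains a segment of length $b$ in every direction.
\end{lemma}

\begin{proof}
The support function of the difference body $D-D$ takes the values $w(\theta)$.
So $D-D$ contains the disc of radius $b$ about the origin.
\end{proof}

\section{The lower bound}\label{sec:lb}

We introduce the worms in Section~\ref{sec:family} and assume that a convex set of area at most $0.24$ covers them.
Section~\ref{sec:width} turns this assumption into inequalities for the width.
Section~\ref{sec:balanced} finds a well-oriented copy of a three-segment worm, and Section~\ref{sec:slice} derives a contradiction from it.

\subsection{The worm family}\label{sec:family}

We use the following convex unit arcs.

\begin{itemize}
\item The worm $L$ is a straight segment.
\item The worm $T$ consists of two sides of an equilateral triangle of side $1/2$.
\item The worm $B$ is the broadworm \cite{zalgaller,schaer}. We need only that it is a convex unit arc whose width in every direction is at least
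\[
b=0.4389.
\]
\item For $0\le\eps\le16\dg$, the worm $U_\eps$ has the successive vertices
\begin{equation}\label{eq:U}
(-\tfrac13\sin\eps,\,0),\qquad(0,\,\tfrac13\cos\eps),\qquad
(\tfrac13,\,\tfrac13\cos\eps),\qquad(\tfrac13+\tfrac13\sin\eps,\,0).
\end{equation}
It has a \emph{middle segment} and two \emph{legs}, each of length $1/3$.
\item The worm $S$, which we call the \emph{staple}, is constructed next.
\end{itemize}

The staple follows the construction of the broadworm, with a flat top in place of the apex (Figure~\ref{fig:worms}). Put
\[
R=0.4425,\qquad a=\tfrac12R\sec12\dg,\qquad O_\pm=(\pm a,0),\qquad
Z(\theta)=O_-+R(\cos\theta,\sin\theta).
\]
The segment from $O_+$ to $Z(12\dg)$ is tangent to the circle of radius $R$ about $O_-$ and has length $R\tan12\dg$.
The right half of $S$ runs along this segment and follows the circle to $Z(25\dg)$.
It then continues along the tangent for a distance $\tau$, reaching the point $C=(p/2,q)$, where
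\[
\frac p2=R\cos25\dg-a-\tau\sin25\dg,\qquad q=R\sin25\dg+\tau\cos25\dg.
\]
Finally it runs horizontally to $(0,q)$.
The left half is the mirror image of the right half in the $y$-axis, which we call the \emph{axis} of $S$.
We choose $\tau$ so that $S$ has length one, that is,
\begin{equation}\label{eq:length}
R\tan12\dg+\frac{13\pi}{180}R+\tau+\frac p2=\frac12.
\end{equation}
This equation is linear in $\tau$, and we obtain
\begin{equation}\label{eq:constants}
a=0.226192\ldots,\qquad\tau=0.226358\ldots,\qquad p=0.158370\ldots,\qquad q=0.392159\ldots.
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=7cm,y=7cm,line join=round,line cap=round]
\begin{scope}
\fill[black!8] (-0.0693,0)--(0,0.326)--(0.3333,0.326)--(0.4026,0)--cycle;
\draw[dashed] (0,0.326)--(0.0693,0);
\draw[very thick] (-0.0693,0)--(0,0.326)--(0.3333,0.326)--(0.4026,0);
\node at (0.1667,-0.09) {$U_\eps$};
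\end{scope}
\begin{scope}[shift={(1,0)}]
\fill[black!8] (0.2262,0)--(0.2066,0.0920)
  arc[start angle=12,end angle=25,radius=0.4425]
  --(0.0792,0.3922)--(-0.0792,0.3922)--(-0.1748,0.1870)
  arc[start angle=155,end angle=168,radius=0.4425]--(-0.2262,0)--cycle;
\draw[dotted] (0.2066,0.0920)--(-0.2262,0)--(0.1748,0.1870);
\draw[very thick] (0.2262,0)--(0.2066,0.0920)
  arc[start angle=12,end angle=25,radius=0.4425]
  --(0.0792,0.3922)--(-0.0792,0.3922)--(-0.1748,0.1870)
  arc[start angle=155,end angle=168,radius=0.4425]--(-0.2262,0);
\node[left] at (-0.2262,0) {\small$O_-$};
\node[right] at (0.2262,0) {\small$O_+$};
\node[right] at (0.2066,0.0920) {\small$Z(12\dg)$};
\node[right] at (0.1748,0.1870) {\small$Z(25\dg)$};
\node[right] at (0.0792,0.3922) {\small$C$};
\node at (0,-0.09) {$S$};
\end{scope}
\end{tikzpicture}
\caption{The worms $U_\eps$ and $S$ with their convex hulls. The dashed segment cuts off a rhombus of side $1/3$. The dotted segments have length $R$.}
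\label{fig:worms}
\end{figure}

\begin{theorem}\label{thm:lb}
A convex set that covers $L$, $T$, $B$, $S$ and $U_\eps$ for all $0\le\eps\le16\dg$ has area greater than $0.24$.
\end{theorem}

We need two properties of the staple.

\begin{lemma}[staple]\label{lem:staple}
\leavevmode
\begin{enumerate}
\item[(a)] If $S$ lies in a strip of width less than $R$, then its axis makes an angle less than $11\dg$ with the normal of the strip.
\item[(b)] Suppose a direction makes an angle $\eta\le20\dg$ with the axis. Then $\conv(S)$ contains a parallelogram of area $pq$ with two sides of length $q/\cos\eta$ in that direction.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), by symmetry it suffices to consider normals $n=(\cos\theta,\sin\theta)$ with $0\le\theta\le79\dg$, and to find a point $P\in S$ with $n\cdot(P-O_-)\ge R$.
For $\theta\le12\dg$ take $P=O_+$.
For $12\dg\le\theta\le25\dg$ take $P=Z(\theta)$.
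For $25\dg\le\theta\le79\dg$ take $P=C$, so that
\[
n\cdot(P-O_-)=R\cos(\theta-25\dg)+\tau\sin(\theta-25\dg).
\]
This function is concave on the interval. It equals $R$ at $25\dg$ and exceeds $0.4432$ at $79\dg$.

For (b), slide the top segment of $S$ in the given direction until it reaches the line $O_-O_+$.
Its horizontal displacement is at most $q\tan20\dg<0.143<a-p/2$.
It therefore lands inside $[O_-,O_+]$, and it sweeps out the required parallelogram.
\end{proof}

\subsection{Width estimates}\label{sec:width}

For the rest of Section~\ref{sec:lb}, suppose that Theorem~\ref{thm:lb} fails, and let $D$ be the closure of a counterexample.
Taking the closure does not change the area.
Since $D$ is convex with nonempty interior and finite area, it is compact.
Write $A=\area(D)\le0.24$.

Fix a placement of $L$ and put it on the $x$-axis.
The worms $L$ and $B$, together with \eqref{eq:segment} and Lemma~\ref{lem:par} for $\ell_2=0$, give
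\begin{equation}\label{eq:basic}
w(\theta)\ge|\sin\theta|,\qquad w(\theta)\ge b,\qquad w(0)\le0.48.
\end{equation}
We are free to reflect $D$ in the $x$-axis. This fixes $L$ and changes the signs of all directions.

The triangle shows that the width must grow as we turn away from a narrow direction.

\begin{lemma}[triangle bound]\label{lem:triangle}
Let $0\le\psi,\rho\le30\dg$. If $w(\theta)\le\frac12\sin(60\dg+\psi)$, then
\[
w(\theta+\rho)\ge\tfrac12\sin(60\dg+\rho-\psi).
\]
\end{lemma}

\begin{proof}
The set $D$ contains an equilateral triangle of side $1/2$.
Its sides have directions $\theta+\delta$ and $\theta+\delta\pm60\dg$ for some $|\delta|\le30\dg$.
By \eqref{eq:segment}, $w(\theta)\ge\frac12\sin(60\dg+|\delta|)$, so $|\delta|\le\psi$.
The side of direction $\theta+\delta-60\dg$ gives
\[
w(\theta+\rho)\ge\tfrac12\cos(30\dg-\rho+\delta)\ge\tfrac12\cos(30\dg-\rho+\psi).\qedhere
\]
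\end{proof}

The \emph{tilt} of a placement of $U_\eps$ is the angle $t\in[0,90\dg]$ between its middle segment and $L$.
When $t=\eps$, one leg is perpendicular to $L$.

\begin{lemma}[rhombus bounds]\label{lem:rhombus}
Consider a placement of $U_\eps$ in $D$ with tilt $t$.
\begin{enumerate}
\item[(a)] If $t\le\eps$ and $\theta$ is the direction of the middle segment, then $w(\theta)\le1.44-\cos(\eps-t)$.
\item[(b)] If $t\ge\eps$, then after a possible reflection $D$ contains a rhombus of side $1/3$ whose sides have directions $\eps+s$ and $90\dg+s$, where $0\le s\le45\dg-\eps/2$. Moreover,
\begin{equation}\label{eq:high}
w(\eps+s)+\cos s\le1.44.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Reflect so that the middle segment has direction $t$.
The legs then have directions $t+90\dg\pm\eps$.
The hull of $U_\eps$ contains the rhombus spanned by the middle segment and either leg.
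We use the leg of direction $t+90\dg-\eps$.
By Lemma~\ref{lem:par},
\[
w(t)+w(t+90\dg-\eps)\le6A\le1.44,
\]
and (a) follows from the first inequality in \eqref{eq:basic}.

For (b), take $s=t-\eps$ if $t\le45\dg+\eps/2$.
Otherwise take $s=90\dg-t$ and reflect once more.
The directions $t+90\dg-\eps$ and $t$ then become $\eps+s$ and $90\dg+s$.
In both cases \eqref{eq:high} follows from Lemma~\ref{lem:par} and $w(90\dg+s)\ge\cos s$.
\end{proof}

\subsection{Finding a balanced placement}\label{sec:balanced}

Call a placement of $U_\eps$ with tilt $t$
\[
\emph{low}\ \text{ if }t\le\eps-4\dg,\qquad
\emph{balanced}\ \text{ if }\eps-4\dg<t<\eps,\qquad
\emph{high}\ \text{ if }t\ge\eps.
\]
We show that some $U_\eps$ has a balanced placement.
The argument uses five trigonometric inequalities.

\begin{lemma}[endpoint checks]\label{lem:trig}
The following inequalities hold on the indicated ranges.
\begin{align}
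\tfrac12\sin(62\dg+s)+\cos s&>1.44, &&0\le s\le14\dg,\label{eq:n1}\\
\sin(16\dg+s)+\cos s&>1.44, &&14\dg\le s\le37\dg,\label{eq:n2}\\
\sin(\sigma+r)+\cos r+3\cos\sigma&>4.32, &&4\dg\le\sigma\le16\dg,\quad18.4\dg\le r\le61\dg,\label{eq:n3}\\
\tfrac12\sin(58.3\dg+\sigma)+\cos\sigma&>1.44, &&4\dg\le\sigma\le16\dg,\label{eq:n4}\\
\tfrac12\sin(61.7\dg+r)+\cos r&>1.44, &&0\le r\le18.4\dg.\label{eq:n5}
\end{align}
\end{lemma}

\begin{proof}
Every argument of a sine or cosine lies in $[0,90\dg]$, so each left side is concave.
Its minimum is attained at an endpoint, or at a corner in the case of \eqref{eq:n3}.
These twelve values are listed in Table~\ref{tab:checks}.
\end{proof}

\begin{lemma}[large splay]\label{lem:large}
The worm $U_{16\dg}$ has no high placement in $D$.
\end{lemma}

\begin{proof}
A high placement would give \eqref{eq:high} with $\eps=16\dg$ and $0\le s\le37\dg$.
We have $w(0)\le0.48<\frac12\sin74\dg$.
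For $s\le14\dg$, Lemma~\ref{lem:triangle} with $\psi=14\dg$ therefore gives $w(16\dg+s)\ge\frac12\sin(62\dg+s)$, contrary to \eqref{eq:n1}.
For $s\ge14\dg$, the bound $w(16\dg+s)\ge\sin(16\dg+s)$ contradicts \eqref{eq:n2}.
\end{proof}

A low placement confines $D$ to a narrow strip.
The next lemma shows that this strip leaves no room for a high placement of the same worm.

\begin{lemma}[exclusion]\label{lem:exclusion}
For no $\eps\in[0,16\dg]$ does $U_\eps$ have both a low and a high placement in $D$.
\end{lemma}

\begin{proof}
Suppose it has both.
Reflect $D$ if necessary so that it contains the rhombus of Lemma~\ref{lem:rhombus}(b).
Let $t$ be the tilt of the low placement and put $\sigma=\eps-t$.
Then $4\dg\le\sigma\le16\dg$ and $0\le t\le12\dg$.
The middle segment of the low placement has direction $\theta=t$ or $\theta=-t$, and Lemma~\ref{lem:rhombus}(a) gives
\begin{equation}\label{eq:strip}
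w(\theta)\le1.44-\cos\sigma.
\end{equation}
Put $r=s+t-\theta$, which is either $s$ or $s+2t$. Then
\[
0\le s\le r\le45\dg-\eps/2+2(\eps-4\dg)\le61\dg.
\]
The sides of the rhombus have directions $\theta+\sigma+r$ and $\theta+90\dg+r-t$.
Projecting its long diagonal onto the normal of the direction $\theta$, we get
\begin{equation}\label{eq:diagonal}
3w(\theta)\ge\sin(\sigma+r)+\cos(r-t).
\end{equation}

If $r\ge18.4\dg$, then $0<r-t\le r$ and $\cos(r-t)\ge\cos r$.
In this case \eqref{eq:strip} and \eqref{eq:diagonal} contradict \eqref{eq:n3}.
Hence $r<18.4\dg$, and so $|r-t|<18.4\dg$.
If $\sigma+r\ge30\dg$, the same two inequalities give
\[
1.448<\tfrac12+\cos18.4\dg\le3w(\theta)\le3(1.44-\cos16\dg)<1.437.
\]
Hence $\sigma+r<30\dg$.

By \eqref{eq:strip} and \eqref{eq:n4}, we have $w(\theta)\le\frac12\sin(60\dg+\psi)$ for $\psi=\sigma-1.7\dg$.
Apply Lemma~\ref{lem:triangle} with $\rho=\sigma+r$.
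Since $\theta+\rho=\eps+s$, it gives $w(\eps+s)\ge\frac12\sin(61.7\dg+r)$.
Now \eqref{eq:high} and $s\le r$ yield
\[
\tfrac12\sin(61.7\dg+r)+\cos r\le1.44,
\]
contrary to \eqref{eq:n5}.
\end{proof}

\begin{proposition}[balanced placement]\label{prop:balanced}
For some $\eps\in[0,16\dg]$, the worm $U_\eps$ has a balanced placement in $D$.
\end{proposition}

\begin{proof}
Let $\mathcal L$ and $\mathcal H$ be the sets of $\eps\in[0,16\dg]$ for which $U_\eps$ has a low placement and a high placement, respectively.
Both sets are closed.
Indeed, since $D$ is compact, placements of $U_{\eps_n}$ with $\eps_n\to\eps$ have a subsequence converging to a placement of $U_\eps$, and the tilts converge along it.

If there were no balanced placement, then $\mathcal L\cup\mathcal H=[0,16\dg]$.
Every placement of $U_0$ is high, so $0\in\mathcal H$.
Lemma~\ref{lem:large} gives $16\dg\in\mathcal L$, and Lemma~\ref{lem:exclusion} gives $\mathcal L\cap\mathcal H=\varnothing$.
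This is impossible because an interval is connected.
\end{proof}

\subsection{Slicing the cover}\label{sec:slice}

Fix a balanced placement of $U_\eps$, with tilt $t$, and put
\[
\sigma=\eps-t,\qquad H=\tfrac13\cos\eps,\qquad k=\tfrac29\sin\eps.
\]
Then $0\le t<\eps\le16\dg$ and $0<\sigma\le\min\{\eps,4\dg\}$. In particular,
\begin{equation}\label{eq:sizes}
0.32<H\le\tfrac13,\qquad0<k<0.062,\qquad\sin t<H.
\end{equation}

\paragraph{Coordinates.}
Choose new Cartesian coordinates $(X,Y)$ in which this placement has the vertices \eqref{eq:U}.
Reflecting in its line of symmetry if necessary, we may label the endpoints $E_0,E_1$ of $L$ so that $E_1-E_0=(\cos t,\sin t)$.
By Lemma~\ref{lem:rhombus}(a), $D$ lies in a horizontal strip of width at most
\begin{equation}\label{eq:narrow}
1.44-\cos4\dg<0.44244<R.
\end{equation}

We slice $D$ along lines that lean slightly from the vertical.
The lean is needed when $E_0$ lies below the base of $U_\eps$.
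Define $\zeta$ and $\xi$ by
\[
\tan\zeta=\tfrac13\tan\eps,\qquad\xi=X+(Y-H)\tan\zeta.
\]
The lines $\xi=\text{constant}$ make the angle $\zeta<5.5\dg$ with the vertical.
The change from $(X,Y)$ to $(\xi,Y)$ preserves area, and from now on points are written in the coordinates $(\xi,Y)$.
The vertices of $U_\eps$ become
\[
P_1=(-2k,0),\qquad P_2=(0,H),\qquad P_3=(\tfrac13,H),\qquad P_4=(\tfrac13+k,0).
\]
Write $E_0=(-u,Y_0)$ and $E_1=(\frac13+v,Y_1)$, where $u$ and $v$ may have either sign.
Then $Y_1-Y_0=\sin t$ and $\frac13+u+v=\cos t+\sin t\tan\zeta$.
Since $H\tan\zeta+k=\frac13\sin\eps$, we have
\begin{equation}\label{eq:cross}
H(\tfrac13+u+v)+k\sin t=\tfrac13\cos\sigma.
\end{equation}

Let $f(\xi)$ be the length of the interval $\{Y:(\xi,Y)\in D\}$, with $f(\xi)=0$ when it is empty.
The function $f$ is concave on the projection of $D$, and $f\ge H$ on $[0,\frac13]$.
We split the area as
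\begin{equation}\label{eq:split}
A=\int\min\{f,H\}\,d\xi+\int\max\{f-H,0\}\,d\xi.
\end{equation}
The worms $L$ and $U_\eps$ control the first integral.
The worms $U_\eps$, $S$ and $B$ control the second.

\begin{lemma}[lower part]\label{lem:lower}
We have
\[
2\int\min\{f,H\}\,d\xi\ge\tfrac13H+\tfrac13\cos\sigma.
\]
\end{lemma}

\begin{proof}
Let $I_-$ and $I_+$ be the integrals of $2\min\{f,H\}$ over $\xi\le0$ and $\xi\ge\frac13$.
We prove
\begin{equation}\label{eq:sides}
I_+\ge Hv+k\min\{Y_1,H\},\qquad I_-\ge Hu+k\max\{-Y_0,0\}.
\end{equation}
These inequalities suffice.
Indeed, $\min\{Y_1,H\}+\max\{-Y_0,0\}\ge\sin t$, because $Y_1-Y_0=\sin t<H$.
The interval $[0,\frac13]$ contributes $\frac23H$, so the total is at least $\frac23H+H(u+v)+k\sin t$.
By \eqref{eq:cross}, this is the required bound.

We use the following consequence of concavity.
If $f\ge H$ at one end of an interval of length $d$ in the projection of $D$, then the integral of $2\min\{f,H\}$ over that interval is at least $Hd$.
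In particular,
\begin{equation}\label{eq:crude}
I_+\ge H\max\{v,k\},\qquad I_-\ge H\max\{u,2k\}.
\end{equation}

\emph{The right side.}
If $v\le0$ or $Y_1\le0$, the bound for $I_+$ in \eqref{eq:sides} follows from \eqref{eq:crude}.
Suppose $v>0$ and $0<Y_1\le H$, and put $F=(\frac13,0)$.
The triangles $FP_4E_1$ and $FE_1P_3$ have disjoint interiors and lie in the part of $D$ with $\xi\ge\frac13$ and $0\le Y\le H$.
Their areas are $\frac12kY_1$ and $\frac12Hv$, which proves the bound.

Suppose $v>0$ and $Y_1>H$, and put $d=\min\{v,k\}$.
The line $\xi=\frac13+d$ meets $[P_1,P_4]$ at height $0$ and meets $[P_3,E_1]$ above height $H$.
So $f\ge H$ on $[\frac13,\frac13+d]$, and
\[
I_+\ge2Hd+H(\max\{v,k\}-d)=H(v+k).
\]

\emph{The left side.}
If $Y_0\ge0$, the bound for $I_-$ in \eqref{eq:sides} follows from \eqref{eq:crude}.
Suppose $Y_0=-z<0$.
Since $E_0,P_2\in D$, the strip \eqref{eq:narrow} gives $H+z<R$, and hence $z<H$.
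If $u\le0$, then $I_-\ge2kH\ge Hu+kz$.

Now let $u>0$, and put
\[
\bar u=\max\{u,2k\},\qquad c=\tfrac13+k,\qquad e=\frac{zc}{c+\bar u}.
\]
The segment $[E_0,P_4]$ crosses $\xi=0$ at height $-zc/(c+u)\le-e$.
Thus $f(0)\ge H+e$.
On $[-\bar u,0]$, the function $f$ is at least the linear function rising from $0$ to $H+e$.
Truncating this function at $H$ and integrating gives
\[
I_--H\bar u\ge\frac{H\bar ue}{H+e}
=\frac{Hz}{(H+z)/\bar u+H/c}
\ge\frac{kz}{(H+z)/(2H)+k/c}.
\]
By \eqref{eq:sizes}, the last denominator is less than $0.4425/0.64+0.186<1$.
Hence $I_-\ge Hu+kz$.
\end{proof}

\begin{lemma}[upper part]\label{lem:upper}
We have
\[
6\int\max\{f-H,0\}\,d\xi\ge q\cos\zeta+p\Bigl(3b-\frac{\cos\eps}{\cos\zeta}\Bigr)-H.
\]
\end{lemma}

\begin{proof}
Let $\mu(y)$ be the length of the interval $\{\xi:f(\xi)\ge y\}$.
The function $\mu$ is concave for $0<y\le\max f$, and the integral in the statement equals $\int_H^{\max f}\mu(y)\,dy$.
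We estimate $\mu$ at three levels.

First, $\mu(H)\ge\frac13$.
Second, by \eqref{eq:basic} and Lemma~\ref{lem:chord}, one of the slices has Euclidean length at least $b$.
So $\max f\ge b\cos\zeta$.

Third, place $S$ in $D$, and let $\eta$ be the Euclidean angle between its axis and the slicing lines.
By \eqref{eq:narrow} and Lemma~\ref{lem:staple}(a), we have $\eta<11\dg+\zeta<16.5\dg$.
Lemma~\ref{lem:staple}(b) gives a parallelogram in $D$ of area $pq$ with two sides on slicing lines.
Their extent in $Y$ is $h=q\cos\zeta/\cos\eta$.
Therefore
\[
\mu(h)\ge m,\qquad\text{where}\qquad m=\frac{pq}{h}=\frac{p\cos\eta}{\cos\zeta}.
\]
Also $H<0.39<h<0.41<b\cos\zeta$.

The trapezoid rule underestimates the integral of a concave function, so
\[
2\int_H^{\max f}\mu(y)\,dy
\ge(\tfrac13+m)(h-H)+m(b\cos\zeta-h)
=\tfrac13(h-H)+m(b\cos\zeta-H).
\]
Three times the right side equals
\[
\frac{\lambda_1}{\cos\eta}+\lambda_2\cos\eta-H,\qquad
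\lambda_1=q\cos\zeta,\qquad\lambda_2=p\Bigl(3b-\frac{\cos\eps}{\cos\zeta}\Bigr).
\]
Here $\lambda_1>0.39$ and $0<\lambda_2<0.06$.
It follows that
\[
\frac{\lambda_1}{\cos\eta}+\lambda_2\cos\eta-(\lambda_1+\lambda_2)
=(1-\cos\eta)\Bigl(\frac{\lambda_1}{\cos\eta}-\lambda_2\Bigr)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Combining \eqref{eq:split} with Lemmas~\ref{lem:lower} and~\ref{lem:upper}, we get
\begin{equation}\label{eq:final}
6A\ge\cos\sigma+q\cos\zeta+p\Bigl(3b-\frac{\cos\eps}{\cos\zeta}\Bigr).
\end{equation}
Since $\tan\zeta=\frac13\tan\eps$ and $\cos^2\eps>0.924$,
\[
\cos\zeta\ge1-\frac{\tan^2\eps}{18}\ge1-0.061\sin^2\eps,\qquad
\frac{\cos\eps}{\cos\zeta}=\sqrt{1-\tfrac89\sin^2\eps}\le1-\tfrac49\sin^2\eps.
\]
The constants \eqref{eq:constants} satisfy
\[
q+p(3b-1)>0.39215+0.15837\cdot0.3167>0.4423,\qquad
\tfrac49p-0.061q>0.046.
\]
Substituting these estimates in \eqref{eq:final} and using $\eps\ge\sigma$ gives
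\[
6A>0.4423+\cos\sigma+0.046\sin^2\sigma.
\]
The function $\cos\sigma+0.046\sin^2\sigma$ decreases on $[0,4\dg]$, and its value at $4\dg$ exceeds $0.99778$.
Hence $6A>1.44008$, contradicting $A\le0.24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All the worms in Theorem~\ref{thm:lb} are convex unit arcs, which proves the first assertion.
A convex set covering all unit arcs covers the convex ones, so $\alpha\ge0.24$.
\end{proof}

\section{Numerical values}\label{sec:num}

This section records the evaluations behind the tighter inequalities of Section~\ref{sec:lb}.

\paragraph{Endpoint checks.}
Table~\ref{tab:checks} completes the proof of Lemma~\ref{lem:trig}.

\begin{table}[!htbp]
\centering\small
\begin{tabular}{clclcc}
\toprule
Inequality & Point & Left side & Point & Left side & Right side\\
\midrule
\eqref{eq:n1} & $s=0$ & $1.44147$ & $s=14\dg$ & $1.45544$ & $1.44$\\
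\eqref{eq:n2} & $s=14\dg$ & $1.47029$ & $s=37\dg$ & $1.59727$ & $1.44$\\
\eqref{eq:n3} & $(\sigma,r)=(4\dg,18.4\dg)$ & $4.32263$ & $(\sigma,r)=(4\dg,61\dg)$ & $4.38380$ & $4.32$\\
 & $(\sigma,r)=(16\dg,18.4\dg)$ & $4.39762$ & $(\sigma,r)=(16\dg,61\dg)$ & $4.34296$ & $4.32$\\
\eqref{eq:n4} & $\sigma=4\dg$ & $1.44026$ & $\sigma=16\dg$ & $1.44260$ & $1.44$\\
\eqref{eq:n5} & $r=0$ & $1.44023$ & $r=18.4\dg$ & $1.44143$ & $1.44$\\
\bottomrule
\end{tabular}
\caption{Endpoint values for Lemma~\ref{lem:trig}. The left sides are rounded down.}
\label{tab:checks}
\end{table}

\paragraph{The staple.}
To eight decimal places,
\begin{gather*}
\sin25\dg=0.42261826,\qquad\cos25\dg=0.90630779,\qquad13\pi/180=0.22689280,\\
\tan12\dg=0.21255656,\qquad\sec12\dg=1.02234059.
\end{gather*}
Solving \eqref{eq:length} gives
\[
\tau=\frac{\frac12-R\bigl(\tan12\dg+\frac{13\pi}{180}+\cos25\dg-\frac12\sec12\dg\bigr)}{1-\sin25\dg}
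=\frac{0.1306953\ldots}{0.5773817\ldots}=0.226358\ldots.
\]
To seven decimal places, $p/2=0.1748483-0.0956633$ and $q=0.1870086+0.2051506$, which gives \eqref{eq:constants}.
The endpoint value in Lemma~\ref{lem:staple}(a) is $R\cos54\dg+\tau\sin54\dg=0.44322\ldots$.

\paragraph{The last step.}
The bound \eqref{eq:narrow} and the final estimate use $\cos4\dg=0.997564\ldots$ and $\sin^24\dg=0.004865\ldots$.

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} and Keller's quadrilateral \cite{keller} give
\[
0.24\le\alpha\le0.24633\ldots.
\]
The same two bounds hold for convex covers of convex unit arcs.
We have not determined either optimum, and our argument does not produce a smaller cover.

\paragraph{Further directions.}
At $\sigma=\eps=0$, the right side of \eqref{eq:final} is $1.4423\ldots$, which corresponds to an area just below $0.2404$.
Sharper angular estimates alone would therefore gain little, and a substantially better bound needs more worms.
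Staples of other heights would constrain further levels of the chord function.
Nonconvex worms, such as the zigzag in \cite{keller}, play no part in our proof, and it would be interesting to combine them with the balanced placement of Proposition~\ref{prop:balanced}.
The obstacle is that a long thin worm can turn considerably inside the strip \eqref{eq:narrow}, so its orientation must be controlled by other means.

\begin{thebibliography}{99}

\bibitem{deng}
Z.~Deng,
Balanced support calibrations for Moser's worm problem: exact certificate and bound of triangular cover,
preprint, 2026.

\bibitem{keller}
E.~Keller,
Improved bounds for universal convex covers of unit arcs,
arXiv:2609.21968, 2026.

\bibitem{khandhawit}
T.~Khandhawit,
Minimum-area convex hulls of three objects and Moser's worm problem,
arXiv:2612.00211, 2026.

\bibitem{kps}
T.~Khandhawit, D.~Pagonakis and S.~Sriswasdi,
Lower bound for convex hull area and universal cover problems,
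\emph{Internat. J. Comput. Geom. Appl.} 23 (2013), 197--212.

\bibitem{ks}
T.~Khandhawit and S.~Sriswasdi,
An improved lower bound for Moser's worm problem,
arXiv:math/0701391, 2007.

\bibitem{mazur}
Mazur,
A mixed-area lower bound for Moser's convex worm problem,
preprint, 2026. Cited as reported in \cite{keller,khandhawit}.

\bibitem{moser}
L.~Moser,
Poorly formulated unsolved problems of combinatorial geometry,
mimeographed problem list, 1966.

\bibitem{pw}
C.~Panraksa and W.~Wichiramala,
Wetzel's sector covers unit arcs,
\emph{Period. Math. Hungar.} 82 (2021), 213--222.

\bibitem{schaer}
J.~Schaer,
The broadest curve of unit length,
Mathematical Research Paper 52, University of Calgary, 1968.

\bibitem{schneider}
R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd expanded ed., Cambridge University Press, 2014.

\bibitem{wetzel}
J.~E.~Wetzel,
Sectorial covers for curves of constant length,
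\emph{Canad. Math. Bull.} 16 (1973), 367--375.

\bibitem{zalgaller}
V.~A.~Zalgaller,
How to get out of the woods? On a problem of Bellman (in Russian),
\emph{Mat. Prosveshchenie} 6 (1961), 191--195.

\end{thebibliography}
\end{document}
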